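\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sums of polygonal numbers]
{Sums of polygonal numbers\\ and a converse to the denominator formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all modular forms having a power that arises from the
Frobenius determinant by specialization at a principal torsion divisor.
They are the forms without zeros in the upper half-plane whose set of
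vanishing cusps is stable under the diamond operators. It follows that
infinite families of exact formulas, like those of Kac--Wakimoto and
Milne for triangles and squares, exist for generalized polygonal numbers
of every order and for every holomorphic eta quotient. We write down such
a formula for sums of $6m^2$ pentagonal numbers. We also prove that a
theta block, in any number of variables, has a power equal to a product
of specialized affine $\mathfrak{gl}(r|r')$ denominators if and only if
it is a cusp form.
\end{abstract}

\maketitle

\section{Introduction}

For $s\geq 3$, the generalized $s$-gonal numbers have generating function
$$P_s(q)=\sum_{n\in\Z}q^{(s-2)\binom n2+n}.$$
The coefficients of $P_s(q)^k$ count representations as a sum of $k$ such
numbers, and exact formulas for them have been sought since Legendre and
Jacobi. The two classical cases are $s=4$ (squares) and $s=3$, where
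$P_3(q)=2\triangle(q)$ with $\triangle(q)=\sum_{n\geq0}q^{n(n+1)/2}$.
For these, the coefficients are divisor sums when $k=2,4,8$.

Kac and Wakimoto \cite{kw} found that such results belong to infinite
families, governed by denominator formulas for affine superalgebras. A
typical example, conjectured by them and proved by Milne \cite{mi} and
Zagier \cite{z}, is
\begin{equation}\label{kw}
\triangle(q)^{4m^2}=\frac{q^{-m^2/2}}{4^{m(m-1)}\prod_{j=1}^{2m-1}j!}\,
\det_{0\leq a,b<m}\Bigg(\sum_{k,l\text{ odd positive}}
k^{2a+2b+1}q^{kl/2}\Bigg).
\end{equation}
Expanding the determinant expresses each coefficient as a sum over
solutions to $k_1l_1+\dots+k_ml_m=2n+m^2$, with a completely factored
summand. Milne gave similar formulas for squares. Getz and Mahlburg
\cite{gm} found another family for triangles. Rosengren \cite{r1} derived
the underlying denominator formula from a determinant evaluation of
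Frobenius \cite{fr}, and obtained many more families by letting its
variables tend to roots of unity; see \cite{r2} for squares. Powers of
the eta function, and of certain eta products, have long been obtained
from the Macdonald identities \cite{ma,ka,lm}; see also \cite{lsz}.

There are also general theorems saying that modular forms are polynomials
in Eisenstein series \cite{bg,ik,km}. They use the non-vanishing of
$L$-values, and the coefficients must be found by linear algebra,
separately in each weight. The point of \eqref{kw} is that one explicit
expression covers infinitely many exponents $k$, with only $O(\sqrt k)$
summation variables.

The works on explicit families choose a specialization and then compute
the resulting product. Here we solve the inverse problem: \emph{which
products occur?} Up to taking powers, nearly all of them do.
Theorem~\ref{mt} states that a modular form without zeros in the upper
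half-plane has a family of the type \eqref{kw} if and only if the cusps
where it vanishes are permuted by the diamond operators. This holds for
every holomorphic eta quotient, and for $P_s$ (times a power of $q$) for
every $s$. As far as we know, no such family has been given before for
$s=5$ or $s\geq 7$.

For instance, let $\chi_3$ and $\chi_4$ be the non-trivial characters
modulo $3$ and $4$, and define $E_j$ by $1/\cosh u=\sum_j E_ju^j/j!$. With
$k$ running over odd positive and $l$ over positive integers, put
\begin{align*}
\mathcal A_j&=E_j+2(1+(-1)^j)\sum_{k,l}\chi_4(k)k^jq^{3kl/2},\\
\mathcal B_j&=2\sum_{k,l}\chi_3(l)^{j+1}k^jq^{kl/2},\qquad
\mathcal C_j=\sum_{k,\ l\text{ odd}}\chi_4(k)^{j+1}k^jq^{kl/4}.
\end{align*}
Then sums of $6m^2$ pentagonal numbers are counted by
\begin{equation}\label{pent}
P_5(q)^{6m^2}=\frac{(-1)^{\binom m2}q^{-m^2/4}}
{4^{m(m-1)}\prod_{j=1}^{m-1}j!^6}\,\det(\mathcal C_{a+b})\,
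\det\begin{pmatrix}\mathcal A_{a+b}&-(-1)^{a+b}\mathcal B_{a+b}\\
\mathcal B_{a+b}&\mathcal A_{a+b}\end{pmatrix},
\end{equation}
where $0\leq a,b<m$ in each block. For general $s$ the family is
determined by a finite computation, but it is much larger. This cannot be
avoided: by Proposition~\ref{pp}, one needs torsion of every small prime
order, including orders prime to the level.

The same method applies in several variables. Gritsenko, Skoruppa and
Zagier \cite{gsz} study when a product of theta and eta functions (a
theta block) is a holomorphic Jacobi form, and construct examples by
specializing denominator formulas. Theorem~\ref{jt} is a converse: up to
products and roots, every cuspidal theta block arises in this way.

The proofs start from a Fourier series for the order of a product at a
cusp. Such series are standard in the theory of modular units \cite{kl},
and are used in \cite{gsz} to construct holomorphic theta blocks from
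non-negative trigonometric polynomials. For a denominator, the relevant
polynomial is a Hermitian square. For a general holomorphic product it
takes negative values. Our main step is to remove the negative values,
without changing the product, by passing to higher level and sieving out
the small primes.

Section \ref{ps} sets up the specializations, and Section \ref{ss} proves
\eqref{pent}. The general results are stated in Section \ref{gs} and
proved in Sections \ref{p1}--\ref{p3}.

\section{Preliminaries}\label{ps}

\subsection{Notation}
Let $\tau$ lie in the upper half-plane, $e(z)=e^{2\pi iz}$,
$q^a=e(a\tau)$, $(a;q)_\infty=\prod_{j\geq 0}(1-aq^j)$ and
$\eta=q^{1/24}(q;q)_\infty$. We write $f\doteq g$ if $f/g$ is a non-zero
constant. Put $\partial=(2\pi i)^{-1}d/dz$ and
$$\vartheta(z)=\big(e(z/2)-e(-z/2)\big)
\frac{(qe(z);q)_\infty(qe(-z);q)_\infty}{(q;q)_\infty^2}.$$
Then $\partial\vartheta(0)=1$ and
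\begin{equation}\label{qp}
\vartheta(-z)=\vartheta(z+1)=-\vartheta(z),\qquad
\vartheta(z+\tau)=-q^{-1/2}e(-z)\vartheta(z).
\end{equation}

For $x=(\alpha,\beta)\in\R^2$, let $z_x=\alpha\tau+\beta$ and
$$g_x=q^{\alpha^2/2}\eta^2\,\vartheta(z_x)\quad(x\notin\Z^2),\qquad
g_x=\eta^2\quad(x\in\Z^2).$$
By \eqref{qp}, up to a constant of modulus one, $g_x$ depends only on
$\pm x$ modulo $\Z^2$. For rational $x\notin\Z^2$ these are the Siegel
units, and a power of $g_x$ is a modular function for some $\Gamma(N)$.
For $x\notin\Z^2$ and $\gamma\in\mathrm{SL}_2(\Z)$,
\begin{equation}\label{su}
|g_x(\gamma\tau)|=|g_{x\gamma}(\tau)|,\qquad
\prod_{y\in\R^2/\Z^2,\ ny=x}|g_y|=|g_x|.
\end{equation}
See \cite[Chapter 2]{kl} for rational $x$; the real case follows by
continuity. Letting $x\to0$ gives $\prod_{ny=0}|g_y|=n|g_0|$.

\subsection{Modular products}
For a primitive vector $v\in\Z^2$, choose $\gamma\in\mathrm{SL}_2(\Z)$
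with first column $v$, and define the order of $F$ at the cusp $v$ by
$$\ord_F(v)=-\lim_{y\to\infty}\frac{\log|F(\gamma(iy))|}{2\pi y}.$$
By \eqref{su} and the product defining $\vartheta$, we have
$\ord_{g_x}(v)=\frac12B(x\cdot v)$ for all $x$, where
\begin{equation}\label{bf}
B(u)=\{u\}^2-\{u\}+\frac16=\frac1{\pi^2}\sum_{n=1}^\infty
\frac{\cos2\pi nu}{n^2}.
\end{equation}

By a \emph{modular product} of level $N$ we mean a holomorphic function
$F$ without zeros in the upper half-plane, some positive power of which is
a modular form of positive weight for $\Gamma(N)$, holomorphic at the
cusps. Then $\ord_F(v)$ is a non-negative rational number depending only
on $\pm v$ modulo $N$. Any $t\in\Z^2$ with $\gcd(t_1,t_2,N)=1$ is
congruent modulo $N$ to a primitive vector, so $\ord_F(t)$ is defined for
all such $t$. By the valence formula, the weight is $12$ times the average
of $\ord_F$. Hence
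\begin{equation}\label{un}
\ord_F=\ord_G\quad\Longrightarrow\quad F\doteq G,
\end{equation}
since a power of $F/G$ is then a modular function without zeros or poles.

Let $T=(\Q/\Z)^2$ and let $T_M$ be its $M$-torsion. For an element
$c=\sum_xc(x)[x]$ of the group ring $\R[T]$, write
$$c^*(x)=c(-x),\qquad\hat c(t)=\sum_xc(x)e(x\cdot t)\quad(t\in\Z^2).$$
Elements of $\Z[T]$ will be called divisors. To a divisor $D$ we attach
\begin{equation}\label{fd}
F_D=\eta^{\sum_xD(x)^2}\prod_{\{x,y\}}g_{x-y}^{D(x)D(y)},
\end{equation}
where the product is over unordered pairs of distinct points of the
support. We fix representatives in $\Q^2$ for these points; other choices
change $F_D$ by a constant. Note that $F_{mD}=F_D^{m^2}$ and
$F_D^2\doteq\prod_xg_x^{(DD^*)(x)}$. Thus, by \eqref{bf},
\begin{equation}\label{od}
\ord_{F_D}(v)=\frac1{4\pi^2}\sum_{n=1}^\infty\frac{|\hat D(nv)|^2}{n^2}.
\end{equation}
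In particular, $F_D$ is a modular product when $D\neq0$.

\subsection{The Frobenius determinant at torsion points}
Fix a rational number $0<\kappa<1$. We need Kronecker's expansion
$$K(z):=\frac{e(\kappa z)\vartheta(z+\kappa\tau)}
{\vartheta(\kappa\tau)\vartheta(z)}
=\sum_{n\in\Z}\frac{e(\kappa(z+n\tau))}{e(z+n\tau)-1}.$$
Both sides have period $\tau$, gain the factor $e(\kappa)\neq1$ under
$z\mapsto z+1$ and have the same polar parts, so they agree by Liouville's
theorem. Expanding geometric series gives $\partial^jK(z_x)=-G_j(x)$ for
$x=(\alpha,\beta)\in\Q^2\setminus\Z^2$, where
\begin{equation}\label{eis}
G_j(x)=\sum_{\substack{k\in\kappa+\Z,\ l\in\alpha+\Z\\
k>0,\,l\geq0\ \text{ or }\ k<0,\,l<0}}\sgn(k)\,k^je(k\beta)\,q^{kl}
\end{equation}
is an Eisenstein series of weight $j+1$. Terms with $l=0$ occur only if
$\alpha\in\Z$. They are summed in the sense of Abel, and contribute the
constant $\partial^j\big(e(\kappa z)/(1-e(z))\big)\big|_{z=\beta}$.

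The evaluation of Frobenius \cite{fr} can be written
\begin{multline}\label{fro}
\det_{1\leq i,j\leq r}K(u_i-w_j)\\
=\frac{e(\kappa Z)\vartheta(Z+\kappa\tau)}{\vartheta(\kappa\tau)}\,
\frac{\prod_{i<j}\vartheta(u_i-u_j)\vartheta(w_j-w_i)}
{\prod_{i,j}\vartheta(u_i-w_j)},\qquad Z=\sum_i(u_i-w_i).
\end{multline}

Let $D$ be a divisor with $\sum_xD(x)=0$. List its positive points as
$x_1,\dots,x_r$ and its negative points as $y_1,\dots,y_r$, with
multiplicity and with equal points adjacent. We call $r$ the \emph{size}
of $D$. Let $a_i$ be the number of $i'<i$ with $x_{i'}=x_i$, define $b_j$
in the same way from the $y_j$, and put
$$H_D=\det_{1\leq i,j\leq r}
\left(\frac{G_{a_i+b_j}(x_i-y_j)}{a_i!\,b_j!}\right).$$
Apart from the factorials, this is a block Hankel determinant. We call $D$
\emph{principal} if, in addition, $\sigma=\sum_i(x_i-y_i)\in\Z^2$.

\begin{lemma}\label{cl}
With $w=\frac12\sum_xD(x)^2$, one has
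\begin{equation}\label{cf}
H_D=(-1)^w\,\frac{e(\kappa z_\sigma)\vartheta(z_\sigma+\kappa\tau)}
{\vartheta(\kappa\tau)}\,
\frac{\prod'_{i<j}\vartheta(z_{x_i-x_j})\prod'_{i<j}\vartheta(z_{y_j-y_i})}
{\prod_{i,j}\vartheta(z_{x_i-y_j})},
\end{equation}
where the primes mean that vanishing factors are omitted. If $D$ is
principal and $\kappa=1/2$, then $H_D=\pm F_D$.
\end{lemma}

\begin{proof}
In \eqref{fro}, let $u_i=z_{x_i}+\varepsilon_i/2\pi\sqrt{-1}$ and
$w_j=z_{y_j}-\delta_j/2\pi\sqrt{-1}$. Divide by
$$\prod_{i<j,\ x_i=x_j}(\varepsilon_j-\varepsilon_i)
\prod_{i<j,\ y_i=y_j}(\delta_j-\delta_i)$$
and let all $\varepsilon_i,\delta_j\to0$. By Taylor's formula, the
left-hand side tends to $(-1)^rH_D$. On the right, each of the
$\sum_x\binom{|D(x)|}2=w-r$ vanishing factors is replaced by $-1$. This
proves \eqref{cf}.

If $\sigma=(\alpha_\sigma,\beta_\sigma)\in\Z^2$ and $\kappa=1/2$, the
first quotient in \eqref{cf} is $\pm q^{-\alpha_\sigma^2/2}$ by
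\eqref{qp}. The second statement now follows from
\[\sum_{\{x,y\}}D(x)D(y)=-w,\qquad
\sum_{\{x,y\}}D(x)D(y)(\alpha_x-\alpha_y)^2=-\alpha_\sigma^2.\qedhere\]
\end{proof}

Unless stated otherwise, we take $\kappa=1/2$. As for \eqref{kw}, the
determinant is a multiple divisor sum with factored summand:
\begin{multline}\label{ex}
H_D=\prod_x\prod_{j=1}^{|D(x)|}\frac1{j!}\ \sum_{\pi\in S_r}\sgn(\pi)
\sum_{k,l}q^{k_1l_1+\dots+k_rl_r}\prod_{i=1}^r\sgn(k_i)e(k_i\beta_i)\\
\times\prod_{\substack{i<j\\x_i=x_j}}(k_j-k_i)
\prod_{\substack{\pi(i)<\pi(j)\\y_{\pi(i)}=y_{\pi(j)}}}(k_j-k_i).
\end{multline}
Here $(\alpha_i,\beta_i)=x_i-y_{\pi(i)}$, and $(k_i,l_i)$ is summed as in
\eqref{eis} with $\alpha=\alpha_i$. To see this, insert \eqref{eis} in the
permutation expansion of $H_D$, antisymmetrize over the rows belonging to
each point and over the columns belonging to each point, and apply the
Vandermonde determinant.

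\section{The special case $s=5$}\label{ss}

Write $f_d=(q^d;q^d)_\infty$. By the triple product identity,
$\triangle=f_2^2/f_1$ and $P_5=f_2f_3^2/(f_1f_6)$. Thus
\begin{equation}\label{pf}
P_5^3=\triangle\cdot R,\qquad R=\frac{f_2f_3^6}{f_1^2f_6^3}.
\end{equation}

For the first factor, apply \eqref{cf} with $\tau$ replaced by $2\tau$,
$\kappa=1/4$ and $D=m[(\frac12,0)]-m[0]$. Then
$G_j(\frac12,0)=4^{-j}\mathcal C_j$ and
$\vartheta(z_{(1/2,0)})=-q^{-1/2}\triangle(q)^{-2}$. By \eqref{qp}, the
first quotient in \eqref{cf} is $(-1)^{\binom m2}q^{-m^2/4}$. Hence
\begin{equation}\label{t2}
\det(\mathcal C_{a+b})=(-1)^{\binom m2}4^{m(m-1)}q^{m^2/4}
\prod_{j=1}^{m-1}j!^2\ \triangle(q)^{2m^2}.
\end{equation}
This is Rosengren's formula for $2m^2$ triangles \cite{r1,r2}.

For the second factor, replace $\tau$ by $3\tau$ and take $\kappa=1/2$.
Let $x=(\frac13,0)$, $h=(0,\frac12)$ and $D=m([0]+[x+h]-[h]-[x])$, with
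the points in this order. Then $\sigma=0$, and \eqref{cf} gives
$$H_D=\left(\frac{\vartheta(z_{x+h})}{\vartheta(z_x)\vartheta(z_h)}
\right)^{2m^2}
=\left(\frac{f_3^2\,(-q;q^3)_\infty(-q^2;q^3)_\infty}
{2(-q^3;q^3)_\infty^2(q;q^3)_\infty(q^2;q^3)_\infty}\right)^{2m^2}
=\left(\frac R2\right)^{2m^2}.$$
The four blocks of $H_D$ belong to the differences $-h,-x$ (first row) and
$x,h$ (second row). By \eqref{eis},
$$2^{j+1}G_j(\pm h)=\pm i\mathcal A_j,\qquad
2^{j+1}G_j(\pm x)=(\pm1)^{j+1}\mathcal B_j.$$
The powers of $2$ contribute $2^{-2m^2}$ to $H_D$. Multiplying the first
$m$ rows by $i$ and the last $m$ columns by $-i$, we obtain
\begin{equation}\label{r2}
\det\begin{pmatrix}\mathcal A_{a+b}&-(-1)^{a+b}\mathcal B_{a+b}\\
\mathcal B_{a+b}&\mathcal A_{a+b}\end{pmatrix}
=\prod_{j=1}^{m-1}j!^4\ R^{2m^2}.
\end{equation}
Now \eqref{pent} follows from \eqref{pf}, \eqref{t2} and \eqref{r2}.

\section{The general case}\label{gs}

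We call a modular product $F$ of level $N$ \emph{balanced} if
$$\ord_F(t)=0\quad\Longrightarrow\quad\ord_F(dt)=0
\qquad\text{whenever }\gcd(d,N)=1.$$
The maps $t\mapsto dt$ are the diamond operators on the cusps. The
condition is unchanged if $N$ is replaced by a multiple.

\begin{theorem}\label{mt}
For a modular product $F$, the following are equivalent.
\begin{enumerate}
\item[(a)] $F$ is balanced.
\item[(b)] Some positive power of $F$ is a constant times a product of
determinants $H_D$, with each $D$ principal.
\item[(c)] There are a principal divisor $D$, a positive integer $C$ and
a constant $c_0$ such that
\begin{equation}\label{main}
F^{Cm^2}=\pm c_0^{m^2}H_{mD},\qquad m=1,2,3,\dots.
\end{equation}
\end{enumerate}
\end{theorem}

The proof constructs $D$ and $C$ from the finitely many numbers
$\ord_F(v)$. If $D$ has size $r$, the determinant in \eqref{main} has
size $rm$, and it is expanded in \eqref{ex}.

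\begin{corollary}\label{mc}
A family \eqref{main} exists when $F$ is
\begin{enumerate}
\item[(i)] any non-constant eta quotient
$\prod_{d\mid N}\eta(d\tau)^{n_d}$ that is holomorphic at the cusps;
\item[(ii)] any non-zero theta constant
$\sum_{n\in\Z}q^{(n+\alpha)^2/2}e(n\beta)$, where $\alpha,\beta\in\Q$.
\end{enumerate}
In particular, for each $s\geq3$ there are $C$ and $r$ such that, for all
$m$, \eqref{ex} gives the number of representations of $n$ as a sum of
$Cm^2$ generalized $s$-gonal numbers, as a sum over solutions to
$$k_1l_1+\dots+k_{rm}l_{rm}=\frac n{s-2}+\frac{Cm^2(s-4)^2}{8(s-2)^2}.$$
\end{corollary}

\begin{proof}
In case (i), $\ord_F(v)=\frac1{24}\sum_dn_d\gcd(d,v_2)^2/d$, which is
invariant under the diamond operators. By the triple product identity,
$$\eta\,g_x\doteq\sum_{n\in\Z}(-1)^nq^{(n+\alpha-1/2)^2/2}e(n\beta),
\qquad x=(\alpha,\beta)\notin\Z^2,$$
so in case (ii) we may take $F=\eta g_x$. Then
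\begin{equation}\label{ot}
\ord_F(v)=\tfrac12\big(\{x\cdot v\}-\tfrac12\big)^2.
\end{equation}
This vanishes exactly when $x\cdot v\equiv\frac12\pmod 1$, a condition
preserved when $v$ is multiplied by an odd integer. Taking the level even,
we see that $F$ is balanced. Finally, $x=(1/(s-2),1/2)$ gives
$F\doteq q^{(s-4)^2/8(s-2)^2}P_s(q^{1/(s-2)})$.
\end{proof}

Case (ii) also covers sums of squares of integers from any fixed residue
class. Moreover, any $k$ can be written as $C(m_1^2+\dots+m_4^2)+k_0$
with $0\leq k_0<C$. We thus get a formula with $O(\sqrt k)$ summation
variables for every number $k$ of summands.

\begin{remark}
The divisor can be small. Let $p\geq5$ be prime and
$D=\sum_{j=1}^{p-1}\big(\frac jp\big)[(j/p,0)]$. This divisor is
principal, and $DD^*=p[0]-\sum_{j=0}^{p-1}[(j/p,0)]$. Hence
$F_D(p\tau)\doteq\eta(p\tau)^p/\eta(\tau)$, so $m^2$-tuples of $p$-core
partitions are counted by a determinant of size $m(p-1)/2$.
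\end{remark}

\begin{remark}
Condition (a) can fail. The weight one form
$\eta^2g_{(0,2/5)}^2/g_{(0,1/5)}^3$ has order $0$ when
$v_2\equiv0,\pm1\pmod5$ and order $1/5$ when $v_2\equiv\pm2\pmod 5$.
\end{remark}

The next result shows that Corollary \ref{mc} cannot be proved by staying
at the level of $F$. Already for heptagonal numbers, where $N=10$, one
needs points of order divisible by $3$.

\begin{proposition}\label{pp}
Let $x\in T$ have even order $N$. Suppose that a positive power of
$\eta g_x$ is a constant times a product of functions $F_D$ with
$D\in\Z[T_M]$. Then every prime $p\leq N/2$ divides $MN$.
\end{proposition}

We turn to several variables. Let $z\in\mathbb C^\nu$ and
$A=\Q^\nu\times T$. For $a=(\lambda,x)\in A$, with $x$ represented by
$(\alpha,\beta)$, put
$$g_a(z,\tau)=e(\alpha\lambda\cdot z)\,q^{\alpha^2/2}\eta^2\,
\vartheta(\lambda\cdot z+z_x)\quad(a\neq0),\qquad g_0=\eta^2.$$
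Up to a constant, this depends only on $\pm a$. For $D\in\Z[A]$, of any
degree, define $F_D$ by \eqref{fd}. Suppose that $D$ has $r$ positive and
$r'$ negative points, counted with multiplicity. Up to an exponential
factor, $F_D$ is then the leading coefficient at these points of
$$\eta^{r+r'}\,\frac{\prod_{i<j\leq r}\eta^2\vartheta(u_i-u_j)
\prod_{i<j\leq r'}\eta^2\vartheta(w_i-w_j)}
{\prod_{i,j}\eta^2\vartheta(u_i-w_j)}.$$
This is the superdenominator of affine $\mathfrak{gl}(r|r')$. Its series
expansion is a Macdonald identity \cite{ma} when $r'=0$; for the general
case see \cite{kw,go,gr}. We call $F_D$ a \emph{specialized denominator}.

A \emph{theta quotient} is a finite product
$\Theta=\eta^n\prod_ag_a^{n_a}$ with integer exponents. We call it
\emph{cuspidal} if
\begin{equation}\label{oj}
\ord_\Theta(v,u):=\frac n{24}+\frac12\sum_{a=(\lambda,x)}
n_aB(x\cdot v+\lambda\cdot u)>0
\end{equation}
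for all primitive $v$ and all $u\in\R^\nu$. For holomorphic $\Theta$, this
is the usual condition for being a Jacobi cusp form; cf.\ \cite{gsz}.

\begin{theorem}\label{jt}
Every cuspidal theta quotient has a positive power that is a constant
times a product of specialized denominators. Conversely, a theta quotient
with this property, which is holomorphic and non-constant in $z$, is
cuspidal.
\end{theorem}

A form with zeros, such as the theta series of a typical lattice, cannot
be a product of determinants $H_D$ with $D$ principal. It can be treated
by allowing sums. The following complement is an easy consequence of a
theorem of Khuri-Makdisi.

\begin{proposition}\label{ap}
Any modular form $F$ of integer weight at least $2$ for $\Gamma(N)$ is a
polynomial in weight one forms $f$ such that $f^2\doteq H_D$, with $D$
principal of size $2$. Hence, for all $k$, each term in the multinomial
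expansion of $F^k$ is a constant times a product of determinants of total
size $O(\sqrt k)$ and of boundedly many factors $f$.
\end{proposition}

\section{Proof of Theorem \ref{mt}}\label{p1}

Clearly, (c) implies (b). Assume (b), so that $F^C\doteq\prod_jF_{D_j}$ by
Lemma~\ref{cl}. Choose a level $N$ of $F$ such that all $D_j\in\Z[T_N]$.
By \eqref{od}, $\ord_F(t)=0$ if and only if every $\hat D_j$ vanishes on
the subgroup of $(\Z/N)^2$ generated by $t$. Since $dt$ generates the same
subgroup when $\gcd(d,N)=1$, this proves (a).

For the remaining implication we need two lemmas. The first is a rational
form of the known fact that strictly positive trigonometric polynomials
are sums of Hermitian squares \cite{dr}; for rounding to rational
coefficients, compare \cite{pp}. We state it for $A=\Q^\nu\times T$,
where $\nu\geq0$, with
$$\hat c(t,u)=\sum_{a=(\lambda,x)}c(a)e(x\cdot t+\lambda\cdot u),
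\qquad t\in\Z^2,\ u\in\R^\nu.$$

\begin{lemma}\label{sos}
Let $A_M=(M^{-1}\Z)^\nu\times T_M$ and $c\in\Q[A_M]$. If $\hat c>0$
everywhere, then some positive integer multiple of $c$ is a finite sum
$\sum_jD_jD_j^*$ with $D_j\in\Z[A_M]$.
\end{lemma}

\begin{proof}
Since $c$ and $\hat c$ are real, both are even. The function $\hat c$
lives on the compact dual group of $A_M$, so it has a minimum $2\delta>0$.
Then $\sqrt{\hat c-\delta}$ is smooth, real and even. It is therefore the
transform of a real function $b\in\ell^1(A_M)$, and $c-bb^*=\delta[0]$.
Choose $b_0\in\Q[A_M]$ so close to $b$ in $\ell^1$ that
$\rho=c-b_0b_0^*$ satisfies $\rho(0)>\sum_{a\neq0}|\rho(a)|$. Note that
$\rho$ is rational and even. With $d_a=[0]+\sgn(\rho(a))[a]$, we have
$$c=b_0b_0^*+\Big(\rho(0)-\sum_{a\neq0}|\rho(a)|\Big)[0][0]^*
+\frac12\sum_{a\neq0}|\rho(a)|\,d_ad_a^*.$$
It remains to clear denominators and repeat terms.
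\end{proof}

Now let $F$ be balanced of level $N$ and write $\phi=\ord_F$. Since $F$
has positive weight, $\phi$ is not identically zero. Let $\phi_{\max}$ and
$\phi_{\min}$ be its largest and smallest positive values. Fix an integer
$y\geq\max(2,\phi_{\max}/\phi_{\min})$, and let $M$ be divisible by $N$
and by all primes $p\leq y$. Put
$$X=\{t\in(\Z/M)^2;\ t\text{ has order }M\},\qquad
S=\{t\in X;\ \phi(t)>0\}.$$
Both sets are stable under $(\Z/M)^\times$; for $S$, this is our
hypothesis. For such a stable set $Y$, let $\varepsilon_Y$ be the element
whose transform is the indicator function of $Y$. The numbers
$M^2\varepsilon_Y(x)=\sum_{t\in Y}e(-x\cdot t)$ are Galois invariant
algebraic integers, so $M^2\varepsilon_Y\in\Z[T_M]$. Moreover,
$\varepsilon_Y=\varepsilon_Y^*=\varepsilon_Y^2$.

\begin{lemma}\label{sieve}
There exists $c\in\Q[T_M]$ such that $\hat c>0$ on $S$, $\hat c=0$ outside
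$S$, and
$$\phi(t)=\frac1{4\pi^2}\sum_{n=1}^\infty\frac{\hat c(nt)}{n^2},
\qquad t\in X.$$
\end{lemma}

\begin{proof}
Let $V=\{c\in\R[T_M];\ c=c^*=\varepsilon_Xc\}$, and let $W$ be the space
of even real functions on $X$. The Fourier transform is an isomorphism
$V\to W$. Define another linear map $L:V\to W$ by
$$(Lc)(t)=\frac14\sum_xc(x)B(x\cdot t)
=\frac1{4\pi^2}\sum_{n=1}^\infty\frac{\hat c(nt)}{n^2}.$$
As $\hat c$ is supported on $X$, only terms with $\gcd(n,M)=1$ contribute.
By M\"obius inversion, all sums being absolutely convergent,
\begin{equation}\label{mi}
\frac{\hat c(t)}{4\pi^2}=\sum_{d\geq1,\ \gcd(d,M)=1}
\frac{\mu(d)}{d^2}\,(Lc)(dt),\qquad t\in X.
\end{equation}
Thus $L$ is injective, hence bijective. The space $V$ is defined by
rational equations, and the first expression for $L$ has rational
coefficients. Since $\phi$ is rational, so is $c=L^{-1}\phi$.

If $t\in X\setminus S$, every term of \eqref{mi} vanishes. If $t\in S$,
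we use that any $d>1$ in \eqref{mi} exceeds $y$, which gives
\[\frac{\hat c(t)}{4\pi^2}\geq\phi_{\min}-\phi_{\max}\sum_{d>y}\frac1{d^2}
>\phi_{\min}-\frac{\phi_{\max}}y\geq0.\qedhere\]
\end{proof}

\noindent\textbf{Proof that (a) implies (c).}
With $c$ as in Lemma \ref{sieve}, apply Lemma \ref{sos} to
$c+[0]-\varepsilon_S$. Multiply the resulting identity by
$(M^2\varepsilon_S)(M^2\varepsilon_S)^*$. This gives
$$C_0\,c=\sum_{j=0}^JD_jD_j^*,$$
where $C_0$ is a positive integer, $D_j\in\Z[T_M]$ and each $\hat D_j$ is
supported on $S$. By \eqref{od} and Lemma \ref{sieve},
$\sum_j\ord_{F_{D_j}}=C_0\phi$.

We merge these divisors into one, by putting
$$D'(x)=\sum_{j=0}^J2^{J-j}D_j(2^jx),\qquad x\in T.$$
Summing over the fibres of multiplication by $2^j$ gives
$$\widehat{D'}(t)=\sum_{0\leq j\leq J,\ t\in2^j\Z^2}
2^{J+j}\hat D_j(t/2^j).$$
Since $M$ is even, each $\hat D_j$ vanishes on $2\Z^2$. Hence at most one
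term in this sum is non-zero, and $\widehat{D'}(0)=0$. If $v$ is
primitive, then $nv\in2^j\Z^2$ if and only if $2^j\mid n$. Therefore,
$$\ord_{F_{D'}}(v)=\frac1{4\pi^2}\sum_{j=0}^J\sum_{n=1}^\infty
\frac{4^{J+j}|\hat D_j(nv)|^2}{(2^jn)^2}=4^JC_0\,\phi(v).$$
The divisor $D'$ has degree zero and is supported on $T_{2^JM}$, so
$D=2^JM\cdot D'$ is principal. By \eqref{un}, $F^C=c_0F_D$ for some
constant $c_0$, where $C=16^JM^2C_0$. Finally, Lemma \ref{cl} gives
$H_{mD}=\pm F_D^{m^2}$, which proves \eqref{main}. \qed

\medskip
\noindent\textbf{Proof of Proposition \ref{pp}.}
Let $F=\eta g_x$, $F^C\doteq\prod_jF_{D_j}$ and $w=\sum_j|\hat D_j|^2$.
Suppose that $p\leq N/2$ and $p\nmid MN$; in particular, $p$ is odd. Since
$\mathrm{SL}_2(\Z)$ acts transitively on points of order $N$, there is a
primitive $v$ with $x\cdot v\equiv\frac12+\frac1N\pmod1$. By \eqref{ot},
$\ord_F(v)=1/(2N^2)$ and $\ord_F(pv)=p^2/(2N^2)$. Then \eqref{od} gives
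$$\sum_{p\nmid n}\frac{w(nv)}{n^2}
=4\pi^2C\big(\ord_F(v)-p^{-2}\ord_F(pv)\big)=0.$$
Every residue class modulo $M$ contains positive integers prime to $p$.
Thus $w(nv)=0$ for all $n$, contradicting $\ord_F(v)>0$. \qed

\section{Proof of Theorem \ref{jt}}\label{p2}

For $c\in\Z[A]$, write $\Theta_c=\prod_ag_a^{c(a)}$. Any theta quotient
satisfies $\Theta^2\doteq\Theta_c$ with $c=n[0]+\sum_an_a([a]+[-a])$. For
$\Theta=F_D$ this gives $c=DD^*$. By \eqref{bf},
\begin{equation}\label{of}
\ord_\Theta(v,u)=\frac1{4\pi^2}\sum_{n=1}^\infty\frac{\hat c(nv,nu)}{n^2}.
\end{equation}
For generic $u,u'\in\R^\nu$, the definitions give
\begin{equation}\label{mod}
|g_a(u\tau+u',\tau)|=|q|^{-(\lambda\cdot u)^2/2}\,
|g_{x+(\lambda\cdot u,\lambda\cdot u')}(\tau)|.
\end{equation}
Together with \eqref{su}, this shows that the quotient of the two sides of
\begin{equation}\label{dist}
\prod_{b\in A,\ nb=a}g_b\doteq g_a
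\end{equation}
has constant modulus. Being meromorphic, it is constant, so \eqref{dist}
holds.

\medskip
\noindent\textbf{Proof of the first statement.}
For $c,c'\in\Q[A]$, write $\hat c\sim\hat c'$ if $c-c'$ is a rational
linear combination of elements $\sum_{nb=a}[b]-[a]$. By \eqref{dist}, we
then have $\Theta_{jc}\doteq\Theta_{jc'}$ for all sufficiently divisible
$j$. Let $\Theta^2\doteq\Theta_c$ be cuspidal and put $w=\hat c$. In view
of Lemma \ref{sos}, it is enough to find $w'\sim w$ with $w'>0$
everywhere.

Let $\mathbf 1_n$ be the indicator function of $t\in n\Z^2$, and define
$(U_nh)(t,u)=n^{-2}h(nt,nu)$. For the transform $h$ of any element of
$\Q[A]$,
$$\mathbf 1_nh\sim U_nh.$$
Indeed, if $h$ is the transform of $[a]$, the two sides are the transforms
of $n^{-2}\sum_{nb=na}[b]$ and $n^{-2}[na]$. Let $P$ be squarefree, and
let $\chi=\sum_{n\mid P}\mu(n)\mathbf 1_n$ be the indicator function of
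$\gcd(t_1,t_2,P)=1$. Since $U_mU_n=U_{mn}$, it follows that
\begin{equation}\label{sv}
\chi h\sim\prod_{p\mid P}(1-U_p)\,h.
\end{equation}

Choose $N$ with $c\in\Z[A_N]$, and let $\|w\|$ be the supremum of $|w|$.
By \eqref{of}, periodicity and compactness, there is a rational
$\delta>0$ such that $\sum_{n\geq1}U_nw\geq2\delta$ wherever
$\gcd(t_1,t_2,N)=1$. Fix an integer $y\geq\max(N,\|w\|/\delta)$, and let
$P$ be the product of the primes $p\leq y$. For $J\geq y$, put
$$f=\sum_{n\mid P^{J-1}}U_nw.$$
This sum includes every $n\leq y$. Hence, wherever $\chi=1$, we have
$f\geq2\delta-\|w\|/y\geq\delta$. By \eqref{sv},
$$\chi f\sim\prod_{p\mid P}(1-U_p^J)\,w=w-\rho,\qquad\text{where}\quad
\|\rho\|\leq\|w\|\sum_{n\geq2}n^{-2J}.$$
Applied to the constant function $\delta$, \eqref{sv} gives
$\chi\delta\sim\delta'$, where
$\delta'=\delta\prod_{p\mid P}(1-p^{-2})>\delta/2$. Consequently,
$$w\sim\chi\,(f-\delta)+\delta'+\rho.$$
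For large $J$ we have $\|\rho\|<\delta/2$, and the right-hand side is then
positive everywhere. \qed

\medskip
\noindent\textbf{Proof of the converse.}
Let $Q_\Theta(u)=\frac14\sum_ac(a)(\lambda\cdot u)^2$. By \eqref{mod},
\begin{equation}\label{per}
\big|q^{Q_\Theta(u)}\Theta(u\tau+u',\tau)\big|^2
\doteq\prod_a|g_{x+(\lambda\cdot u,\lambda\cdot u')}(\tau)|^{c(a)}.
\end{equation}
The right-hand side is periodic in $(u,u')$, and its order at the cusp $v$
is $2\ord_\Theta(v,v_1u+v_2u')$. Thus $Q_\Theta$ and $\ord_\Theta$ depend
only on the function $\Theta$, and not on how it is written as a product.
Both are additive under multiplication.

Suppose that $\Theta^C\doteq\prod_jF_{D_j}$ and that
$\ord_\Theta(v,u_0)\leq0$ for some $(v,u_0)$. By \eqref{of},
$\hat D_j(nv,nu_0)=0$ for all $j$ and all $n\geq1$. By Dirichlet's
approximation theorem, these numbers come arbitrarily close to
$\sum_aD_j(a)$. Thus each $D_j$ has degree zero, which implies
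$$C\,Q_\Theta(u)=-\frac12\sum_j\Big(\sum_{a=(\lambda,x)}
D_j(a)\,\lambda\cdot u\Big)^2\leq0.$$
If $\Theta$ is holomorphic in $z$, the left-hand side of \eqref{per} is
continuous and periodic in $(u,u')$, hence bounded. Since
$Q_\Theta\leq0$, the function $\Theta$ is then bounded in $z$. By
Liouville's theorem it is constant in $z$, contrary to assumption. \qed

\section{Proof of Proposition \ref{ap}}\label{p3}

We may assume $N\geq3$. By \cite[Theorem 5.1]{km}, every modular form of
weight at least $2$ for $\Gamma(N)$ is a polynomial in the weight one
Eisenstein series of that level. These are spanned by
$$Z_x=\zeta(z_x)-\alpha\,\eta_\tau-\beta\,\eta_1,\qquad
x=(\alpha,\beta)\in T_N\setminus\{0\},$$
where $\zeta$ is the Weierstrass function of $\Z\tau+\Z$ and
$\eta_\omega=\zeta(z+\omega)-\zeta(z)$. Put $Z_0=0$. Since $Z_x$ is odd in
$x$, it vanishes when $2x=0$.

For each $h\in T$ of order $2$, let $f_h(z)$ be the square root of
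$\wp(z)-\wp(z_h)$ with residue $1$ at $z=0$. Then
$$2\zeta(z)-\zeta(2z)=\sum_hf_h(2z).$$
Indeed, both sides are odd elliptic functions with simple poles, of
residue $3/2$ at $0$ and $-1/2$ at the half-periods. Hence
$2Z_x-Z_{2x}=\sum_hf_h(2z_x)$ when $2x\neq0$. The identity
$$Z_x=\sum_{j=0}^\infty2^{-j-1}\big(2Z_{2^jx}-Z_{2^{j+1}x}\big)$$
now shows that $Z_x$ is a linear combination of the finitely many
functions $f=f_h(z_y)$, $y\in T_N\setminus\{0,h\}$. For these,
$$f^2=\wp(z_y)-\wp(z_h)\doteq
\frac{\vartheta(z_{y+h})\vartheta(z_{y-h})}
{\vartheta(z_y)^2\vartheta(z_h)^2}\doteq H_D,\qquad
D=[0]+[y+h]-[y]-[h],$$
by \eqref{cf}. This proves the first statement.

Any $n\geq0$ can be written as $\epsilon+2(m_1^2+\dots+m_4^2)$ with
$\epsilon\in\{0,1\}$ and $m_j\geq0$. Then
$f^n\doteq f^\epsilon\prod_jH_{m_jD}$, and the determinants have total
size $2\sum_jm_j\leq\sqrt{8n}$. This gives the second statement. \qed

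\end{document}
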